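# A short proof of the algorithmic Blow-up Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short deterministic proof of the algorithmic Blow-up Lemma of Komlós, Sárközy and Szemerédi, including image restrictions. A greedy rule that is allowed to reuse vertices produces an almost bijective homomorphism. We repair its few defects with disjoint 3-cycles. The existence proof uses only the definition of super-regularity, greedy choices, and one application of the Cauchy–Schwarz inequality. The construction has a bounded number of rounds. As a result, it improves the sequential time from $O(nM(n))$ to $O(M(n))$ and the parallel time from $O(\log^5 n)$ to $O(\log^2 n)$.

## 1. Introduction

For disjoint vertex sets $A,B$, let $d(A,B)=e(A,B)/(|A||B|)$. The pair $(A,B)$ is *$\varepsilon$-regular* if $|d(A',B')-d(A,B)|<\varepsilon$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|>\varepsilon|A|$ and $|B'|>\varepsilon|B|$. It is *$(\varepsilon,\delta)$-super-regular* if, in addition, every vertex of $A$ has at least $\delta|B|$ neighbours in $B$, and every vertex of $B$ has at least $\delta|A|$ neighbours in $A$. Let $M(n)\ge n^2$ be the time needed to multiply two $n\times n$ zero-one matrices over the integers.

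**Theorem.** *For all integers $r,\Delta\ge1$ and all $\delta,c\in(0,1]$ there are $\varepsilon,\alpha>0$ such that the following holds for every $N\ge1$. Put $n=rN$, let $R$ be a graph on $\{1,\dots,r\}$, and suppose that:*

- *$G$ is a graph on disjoint $N$-sets $V_1,\dots,V_r$, and $(V_i,V_j)$ is $(\varepsilon,\delta)$-super-regular for every $ij\in E(R)$.*
- *$H$ has maximum degree at most $\Delta$ and is given with a vertex partition $X_1,\dots,X_r$, where $|X_i|\le N$ and every edge joins some $X_i$ and $X_j$ with $ij\in E(R)$.*
- *Each $x\in X_i$ has a set $I_x\subseteq V_i$ with $|I_x|\ge cN$. At most $\alpha N$ vertices of each $X_i$ are restricted, meaning that $I_x\ne V_i$.*

*Then there is an embedding $\psi$ of $H$ into $G$ with $\psi(x)\in I_x$ for all $x$. It can be found deterministically in sequential time $O(M(n))$, and in time $O(\log^2 n)$ on an EREW PRAM with polynomially many processors.*

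Implied constants depend on $r,\Delta,\delta,c$. The partition of $H$ is the assignment defined by an embedding of $H$ into the complete blow-up $R(N)$. It is part of the input, as it is in [2, Section 2.1].

### Previous results

Komlós, Sárközy and Szemerédi proved the existence statement by a randomised greedy algorithm [1]. In [2] they proved the theorem above with sequential time $O(nM(n))$ and parallel time $O(\log^5n)$, that is, in $NC^5$. I know of no better published bounds. The proofs known to me fall into three families.

1. **Greedy embedding with a buffer.** This is the method of [1, 2]. Sárközy [3] worked out the proof in [2] with explicit constants. Nenadov and Pham [4] gave a compact randomised version, which also yields a spread distribution on embeddings. The extensions to hypergraphs [5] and sparse graphs [6] belong to this family too.
2. **Random perfect matchings.** Rödl and Ruciński [7] refine the partition using the Hajnal–Szemerédi theorem and embed each class by a random perfect matching. Their analysis uses estimates for the number of perfect matchings in super-regular pairs. Rödl, Ruciński and Wagner [8] derandomised this proof using conditional probabilities and pessimistic estimators.
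3. **Hypergraph packing.** This approach is due to Rödl, Ruciński and Taraz [9].

### What is new

The contribution is a simpler proof of the whole theorem of [2], including both complexity bounds and image restrictions. It rests on two changes.

First, *the greedy phase may reuse vertices*. It therefore cannot get stuck, and we need only count its collisions once, at the end.

Second, *we compare candidate sets only within fixed groups of constant size*. Each placement then has boundedly many constraints, and all of them can be met.

The table compares the result with the proof in [2, 3], whose structure [4] also follows.

| Issue | In [2, 3] | Here |
|---|---|---|
| Running out of free candidates | A second family of candidate sets and periodic reordering | Collisions are allowed |
| Overlaps of candidate sets | All pairs are tracked, with a growing set of bad pairs | Only pairs within a group are tracked, and none is bad |
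| Finishing the embedding | A reserved buffer, whose neighbours go first, and the König–Hall theorem | Greedily chosen 3-cycles, with nothing reserved |
| Parallel version | A modified algorithm with $O(\log n)$ rounds | The same algorithm, with $O(1)$ rounds |

Unlike the second family, the proof needs no equitable colouring, no counting of matchings, and no derandomisation. It also needs no preliminary thinning of $G$ to equalise degrees or densities. The only external result is Luby's maximal independent set algorithm [10], used only for the parallel time. The better running times are by-products.

Several ingredients come from [2]: candidate sets, Cauchy–Schwarz applied to their overlaps, covering exceptional host vertices by far-apart vertices of $H$, alternating paths of length five (our 3-cycles), and parallelisation by maximal independent sets. Embedding in boundedly many rounds comes from [7]. Repairing defects after a greedy phase appears in [6], and repairing an embedding by exchanges goes back at least to Sauer and Spencer [11]. Kohayakawa, Rödl and Thoma [12] used a sparse set of pairs to certify regularity.

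## 2. Preparation

Add isolated unrestricted vertices to $H$ so that $|X_i|=N$ for all $i$. Decreasing $\delta$ and $c$ if necessary, assume that they are rational. Put
$$
p=c\Big(\frac\delta2\Big)^{\Delta},\qquad
\eta=\frac{p^2}{400r\Delta^3},\qquad
K=\Big\lceil\frac{16}{p^2\eta^2}\Big\rceil,\qquad
\varepsilon=\frac{p\eta}{8\Delta^2K},\qquad
\alpha=\frac\eta4 .
$$
Every super-regular pair has density at least $\delta>\varepsilon$. If $N<1/\varepsilon$, regularity applied to single vertices shows that all these pairs are complete. Since $\alpha\le c$, we can then embed the restricted vertices greedily and the others arbitrarily in their clusters. So assume $N\ge1/\varepsilon$.

**Typical vertices.** Write $\Gamma(v)$ for the neighbourhood of $v$ in $G$, and put $\mu(S)=|S|/N$. Let $ij\in E(R)$, $d=d(V_i,V_j)$ and $S\subseteq V_j$. Call $v\in V_i$ *typical for $S$* if
$$|\mu(S\cap\Gamma(v))-d\mu(S)|\le\varepsilon .$$
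We use two facts.

> **(T1)** At most $2\varepsilon N$ vertices of $V_i$ are not typical for $S$.
>
> **(T2)** If $v$ is typical for $S$ and $\mu(S)\ge p^2$, then $\mu(S\cap\Gamma(v))\ge\frac\delta2\mu(S)$.

For (T1), if $\mu(S)\le\varepsilon$ then every vertex is typical. Otherwise, regularity allows at most $\varepsilon N$ vertices to fail in each direction. Fact (T2) holds because $d\ge\delta$ and $\varepsilon\le\delta p^2/2$.

**Groups.** Colour $V(H)$ greedily with $\Delta^2+1\le2\Delta^2$ colours so that vertices at distance 1 or 2 get different colours. Within each $X_i$, split the unrestricted vertices of each colour into *groups* of size $K$, leaving fewer than $K$ over. Each leftover or restricted vertex forms a group by itself. The number of singleton groups in $X_i$ is at most
$$2\Delta^2K+\alpha N\le 2\Delta^2K\varepsilon N+\alpha N\le\eta N/2. \tag{1}$$
No vertex has two neighbours in the same group.

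**Batches.** Say that two vertices of $H$ *conflict* if they are adjacent, or if some group contains a neighbour of each. A vertex conflicts with at most $\Delta+\Delta^2K$ others. Greedy colouring therefore partitions $V(H)$ into $O(1)$ conflict-free *batches*, and these have the following property.

> **(B)** Each batch is independent in $H$ and sends at most one edge to each group.

## 3. An almost bijective homomorphism

We define a map $\varphi:V(H)\to V(G)$ one batch at a time. For every $x\in V(H)$, **whether or not $x$ has been placed**, its *candidate set* is
$$
C(x)=\{v\in I_x:\ v\in\Gamma(\varphi(y))\text{ for every placed neighbour }y\text{ of }x\}.
$$

**Placing a batch $Q$.** For $x\in Q$, let $L(x)$ consist of those $v\in C(x)$ that are typical for $C(y)\cap C(y')$ whenever $y$ is a neighbour of $x$ and $y'$ is in the group of $y$. The case $y'=y$ is included. By (T1),
$$|C(x)\setminus L(x)|\le2\Delta K\varepsilon N\le p\eta N/4. \tag{2}$$
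Take a maximal matching between $Q$ and the vertices of $G$ not yet used, where $x$ may be matched only into $L(x)$. Place each matched vertex on its partner. Call each unmatched $x\in Q$ *surplus*, and place it on any vertex of $L(x)$. Then update the candidate sets.

Let $k(x)$ be the number of placed neighbours of $x$. For $x,x'$ in the same group, put
$$\kappa(x,x')=\mu(C(x)\cap C(x'))-\mu(C(x))\,\mu(C(x')).$$

**Lemma 1.** *The procedure never fails. After each batch,*
$$
\mu(C(y))\ge c(\delta/2)^{k(y)}\ge p
\qquad\text{and}\qquad
\kappa(y,y')\le2\varepsilon\,(k(y)+k(y'))\le 1/K
$$
*for every $y$ and every $y'\ne y$ in the group of $y$.*

*Proof.* The bounds hold initially, since restricted vertices form singleton groups. Suppose they hold before a batch. By (2), every $L(x)$ is nonempty, so the batch can be placed.

By (B), at most one member $y$ of any group gains a placed neighbour, and it gains only one. Let $v$ be the image of this neighbour. Then $C(y)$ becomes $C(y)\cap\Gamma(v)$, while the other candidate sets in the group are unchanged. The first bound persists by (T2).

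Let $d\le1$ be the density of the relevant pair. Since $v$ is typical for both $C(y)$ and $C(y)\cap C(y')$, the new value of $\kappa(y,y')$ is at most
$$
d\mu(C(y)\cap C(y'))+\varepsilon-\big(d\mu(C(y))-\varepsilon\big)\mu(C(y'))
\le d\,\kappa(y,y')+2\varepsilon .
$$
So the second bound persists too. Its last inequality holds because $4\Delta\varepsilon\le1/K$. ∎

Adjacent vertices lie in different batches, so $\varphi$ is a homomorphism, and $\varphi(x)\in I_x$ for all $x$. **From now on $C(x)$ denotes the final candidate set.** It is the set of places to which $x$ could move if its neighbours stayed fixed.

Say that $x\in X_i$ is *thin on* $A\subseteq V_i$ if $|C(x)\cap A|<p|A|/2$.

**Lemma 2.** *If $A\subseteq V_i$ and $|A|\ge\eta N$, then at most $\eta N$ vertices of $X_i$ are thin on $A$.*

*Proof.* Fix a group of size $K$ in $X_i$, and let $S$ be the set of its members that are thin on $A$. Define a function on $V_i$ by
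$$f=\sum_{x\in S}\big(\mu(C(x))-\mathbf 1_{C(x)}\big).$$
By Lemma 1,
$$
\sum_{v\in A}f(v)\ge\frac{p|A||S|}2,
\qquad
\frac1N\sum_{v\in V_i}f(v)^2=\sum_{x,x'\in S}\kappa(x,x')\le|S|+\frac{|S|^2}K\le2|S|.
$$
Cauchy–Schwarz gives $(p|A||S|/2)^2\le|A|\cdot2|S|N$. Hence $|S|\le8/(p^2\eta)\le\eta K/2$. The groups of size $K$ therefore contain at most $\eta N/2$ thin vertices in total. By (1), so do the singleton groups. ∎

Call $v\in V_i$ a *hole* if it is not in the image of $\varphi$. Call it *poor* if it lies in fewer than $pN/4$ of the sets $C(x)$.

**Lemma 3.** *The map $\varphi$ is injective on the non-surplus vertices. Each $X_i$ has at most $\eta N$ surplus vertices. Each $V_i$ has at most $\eta N$ holes and at most $\eta N$ poor vertices.*

*Proof.* Each non-surplus vertex is placed on a new vertex of $G$. If $x$ is surplus, then by maximality all of $L(x)$ is in use once the matched vertices of its batch are placed. This proves the first assertion, and shows that the number of holes in $V_i$ equals the number of surplus vertices in $X_i$.

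Let $A$ be the set of holes in $V_i$. For surplus $x\in X_i$ we have $L(x)\cap A=\emptyset$. Candidate sets only shrink, so (2) gives $|C(x)\cap A|\le p\eta N/4$. If $|A|>\eta N$, then all $|A|$ surplus vertices of $X_i$ are thin on $A$, contradicting Lemma 2.

Let $P$ be the set of poor vertices in $V_i$. If $|P|\ge\eta N$, then Lemma 2 gives
$$\sum_{x\in X_i}|C(x)\cap P|\ge\frac N2\cdot\frac{p|P|}2 .$$
So some vertex of $P$ lies in at least $pN/4$ candidate sets, a contradiction. ∎

## 4. Repairing the homomorphism

We now *mark* a few vertices of $H$ and give them new images $\psi(x)$. Unmarked vertices keep their images. The map $\varphi$ and the sets $C(x)$ stay fixed throughout.

To *pick* from a family of lists of vertices of $H$ means to choose one vertex from each list and mark it. The chosen vertices must be at distance at least 3 from one another and from all previously marked vertices.

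We shall ask for at most $10\Delta\eta n$ marks in total; see (3). So the number of vertices within distance 2 of a marked vertex never exceeds
$$2\Delta^2\cdot10\Delta\eta n=p^2N/20.$$
This gives the following rule.

> **(P)** If every list has at least $p^2N/16$ members, then picking succeeds. Indeed, every maximal partial choice is complete.

### Step 1: cover the poor vertices

For each poor $v\in V_i$, pick an unrestricted $u_v\in X_i$ such that, for every $j$, no neighbour of $u_v$ in $X_j$ is thin on $\Gamma(v)\cap V_j$.

To see that this is possible, note that $|\Gamma(v)\cap V_j|\ge\delta N\ge\eta N$ whenever $ij\in E(R)$. By Lemma 2, the conditions exclude at most $\alpha N+\Delta\eta n\le N/2$ vertices of $X_i$. So (P) applies.

Set $\psi(u_v)=v$, and let $U$ be the set of all the $u_v$. Let $Z$ consist of the vertices outside $U$ that are surplus, or have a poor image under $\varphi$, or have a neighbour in $U$. Mark all of $Z$. Later we pick just two more vertices for each member of $Z$. By Lemma 3, the total number of marks is at most
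$$|U|+3|Z|\le\eta n+3(\Delta+2)\eta n\le10\Delta\eta n. \tag{3}$$

Consider the map on $V(H)\setminus Z$ that sends each $u_v$ to $v$ and agrees with $\varphi$ elsewhere. It is injective and covers every poor vertex. Extend it arbitrarily to a bijection $h:V(H)\to V(G)$ with $h(X_i)=V_i$ for all $i$.

For $z\in Z$, the vertex $h(z)$ is not poor. By Lemma 3, the set
$$A_z=\{\varphi(b):\ h(z)\in C(b)\}$$
therefore has size at least $pN/4-\eta N\ge pN/8\ge\eta N$.

### Step 2: move each $z\in Z$ to the place of another vertex

Go through the batches again. For $z\in Z$, let $D(z)$ be the set of vertices of $C(z)$ adjacent to $\psi(y)$ for every neighbour $y$ of $z$ that already has a new image. Let $\ell(z)$ be the number of these neighbours. We maintain
$$\mu(D(z))\ge p(\delta/2)^{\ell(z)}\ge p^2. \tag{4}$$
This holds after Step 1. Indeed, $z$ has at most one neighbour $u_v\in U$, and if it has one then $|C(z)\cap\Gamma(v)|\ge p\delta N/2$ by the choice of $u_v$.

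When we reach a batch $Q$, pick for each $z\in Z\cap Q$ a vertex $a_z$ in the same class $X_i$ as $z$, such that:

- $\varphi(a_z)$ lies in $D(z)$ and is typical for $D(z')$ for every neighbour $z'\in Z$ of $z$;
- $a_z$ is not thin on $A_z$.

By (4), (T1) and the bound on holes, at least $(p^2-2\Delta\varepsilon-\eta)N$ vertices satisfy the first condition. By Lemma 2, the second condition excludes at most $\eta N$ of them. At least $p^2N/16$ remain, so (P) applies.

Set $\psi(z)=\varphi(a_z)$. By (B), each vertex has at most one neighbour in $Q$, so (T2) preserves (4).

### Step 3: close the 3-cycles

For each $z\in Z$, pick a vertex $b_z$ with
$$\varphi(b_z)\in C(a_z)\qquad\text{and}\qquad h(z)\in C(b_z).$$
There are at least $|C(a_z)\cap A_z|\ge p|A_z|/2\ge p^2N/16$ such vertices, so (P) applies. Set
$$\psi(a_z)=\varphi(b_z),\qquad\psi(b_z)=h(z),$$
and set $\psi(x)=\varphi(x)$ for every unmarked $x$.

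### The map $\psi$ is the required embedding

The vertices $a_z,b_z$ are all distinct and lie outside $U\cup Z$. Outside $U\cup Z$ we have $h=\varphi$. Thus $\psi$ is obtained from the bijection $h$ by cyclically permuting the images within the disjoint triples $(z,a_z,b_z)$. So $\psi$ is a bijection.

Every marked $x\notin U$ satisfies $\psi(x)\in C(x)\subseteq I_x$. Vertices of $U$ are unrestricted, and unmarked vertices keep their images. Hence $\psi(x)\in I_x$ for all $x$.

Finally, let $xy\in E(H)$.

- If neither end is marked, then $\psi(x)\psi(y)=\varphi(x)\varphi(y)\in E(G)$.
- Suppose only $x$ is marked. Then $x\notin U$, since all neighbours of $U$ are marked. So $\psi(x)\in C(x)\subseteq\Gamma(\varphi(y))=\Gamma(\psi(y))$.
- Suppose both ends are marked. No $a_z$ or $b_z$ has a marked neighbour, so $x,y\in U\cup Z$. The set $U$ and each batch are independent. Hence one end, say $x$, received its new image in Step 2 and later than the other. At that moment $\psi(x)\in D(x)\subseteq\Gamma(\psi(y))$.

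This proves the existence statement.

## 5. Running time

There are $O(1)$ batches, and the construction passes through them twice. It therefore consists of $O(1)$ operations of the following three kinds.

**Intersection tables.** Given two families of $O(n)$ subsets of $V(G)$, we compute the size of the intersection of each set in the first family with each set in the second. Such tables decide all the typicality and thinness tests. The sets involved are $\Gamma(v)$, $D(z)$, $A_z$, and $C(y)\cap C(y')$ for $y,y'$ in a common group. There are $O(n)$ of these at any time, since groups have bounded size.

Sequentially, a table takes $O(1)$ products of $n\times n$ zero-one matrices. In parallel it takes time $O(\log n)$ by direct summation.

**Maximal choices.** These are the two colourings, the maximal matchings, and the picks. Sequentially, each is done greedily in time $O(n^2)$. For picks, we keep an array of the vertices within distance 2 of a mark and scan each list once.

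In parallel we use Luby's theorem [10]: *a maximal independent set in an $m$-vertex graph can be found deterministically in time $O(\log^2m)$ on an EREW PRAM with polynomially many processors.* It applies as follows.

- To colour a graph of maximum degree $t$ with $t+1$ colours, repeatedly remove a maximal independent set. Each removal lowers the degree of every remaining vertex. In both our colourings $t=O(1)$.
- A maximal matching is a maximal independent set in the line graph.
- To pick from lists $S_1,S_2,\dots$, form a graph on the pairs $(j,x)$ such that $x\in S_j$ is at distance at least 3 from all earlier marks. Join two pairs if they have the same index or their vertices are at distance at most 2. By (P), a maximal independent set contains exactly one pair for each list.

**Bookkeeping.** This consists of forming the groups and the two bounded-degree graphs to be coloured, computing densities, updating sets and lists, finding poor vertices, and extending a partial bijection to $h$. Each task takes sequential time $O(n^2)$. Each takes parallel time $O(\log n)$, using sums, prefix sums, and copying along binary trees. The same parallel bound holds for building the inputs to Luby's algorithm. All numerical tests compare integers of $O(\log n)$ bits.

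The total is $O(M(n))$ sequential time and $O(\log^2n)$ parallel time. In the terminology of [2], the algorithm is in $NC^2$, and hence in $NC^5$. This completes the proof of the theorem. ∎

## References

1. J. Komlós, G. N. Sárközy and E. Szemerédi, Blow-up Lemma, *Combinatorica* 17 (1997), 109–123.
2. J. Komlós, G. N. Sárközy and E. Szemerédi, An algorithmic version of the Blow-up Lemma, *Random Structures & Algorithms* 12 (1998), 297–312; arXiv:math/9612213.
3. G. N. Sárközy, A quantitative version of the Blow-up Lemma, arXiv:1405.7302.
4. R. Nenadov and H. T. Pham, Spread blow-up lemma with an application to perturbed random graphs, arXiv:2410.06132.
5. P. Keevash, A hypergraph blow-up lemma, *Random Structures & Algorithms* 39 (2011), 275–376.
6. P. Allen, J. Böttcher, H. Hàn, Y. Kohayakawa and Y. Person, Blow-up lemmas for sparse graphs, arXiv:1612.00622.
7. V. Rödl and A. Ruciński, Perfect matchings in ε-regular graphs and the blow-up lemma, *Combinatorica* 19 (1999), 437–452.
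8. V. Rödl, A. Ruciński and M. Wagner, An algorithmic embedding of graphs via perfect matchings, *RANDOM 1998*, Lecture Notes in Computer Science 1518, 25–34; and Matchings meeting quotas and their impact on the blow-up lemma, *SIAM J. Comput.* 31 (2001), 428–446.
9. V. Rödl, A. Ruciński and A. Taraz, Hypergraph packing and graph embedding, *Combin. Probab. Comput.* 8 (1999), 363–376.
10. M. Luby, A simple parallel algorithm for the maximal independent set problem, *SIAM J. Comput.* 15 (1986), 1036–1053.
11. N. Sauer and J. Spencer, Edge disjoint placement of graphs, *J. Combin. Theory Ser. B* 25 (1978), 295–302.
12. Y. Kohayakawa, V. Rödl and L. Thoma, An optimal algorithm for checking regularity, *SIAM J. Comput.* 32 (2003), 1210–1235.
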